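\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq0}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\fkG}{\mathfrak{G}}
\newcommand{\fkR}{\mathfrak{R}}
\newcommand{\fkU}{\mathfrak{U}}
\newcommand{\fkt}{\mathfrak{t}}
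\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkv}{\mathfrak{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\GP}{G\hspace{-0.25mm}P}
\newcommand{\GQ}{G\hspace{-0.25mm}Q}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\quand}{\quad\text{and}\quad}
\newcommand{\tA}{\widetilde{A}}

\begin{document}
\title{A direct proof of the classical double Grothendieck transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg has proved a transition formula for the double Grothendieck polynomials of types $B$, $C$, and $D$, and has deduced that the associated $K$-Stanley symmetric functions are finite, positive combinations of $K$-theoretic Schur $P$- and $Q$-functions. His argument relies on the geometric meaning of these polynomials and on the Chevalley formula of Lenart and Postnikov. We give a short algebraic proof of both theorems that uses neither. The polynomials are the coefficients of a product of linear factors, and we show that the transition equations persist as the factors are multiplied in one at a time. The identity needed for this is the leading term of the associative law in a finite Hecke algebra.
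\end{abstract}

\section{Introduction}

This article gives an elementary proof of the two main theorems in Marberg's paper \cite{Marberg}. The first is a recurrence for the \defn{double Grothendieck polynomials} that Kirillov and Naruse \cite{KN} attached to signed permutations. The second is the resulting positivity property of \defn{$K$-Stanley symmetric functions}. We begin with some background, then state the theorems and compare the old and new proofs.

\subsection{Transitions and positivity}

A \defn{transition equation} expresses a Schubert polynomial in terms of others that come earlier in a suitable order. Lascoux and Sch\"utzenberger \cite{LS} used such equations to expand Stanley symmetric functions into Schur functions. Their method was later extended in two directions.
\begin{itemize}
\item Billey \cite{Billey} found transitions for the Schubert polynomials of types $\sfB$, $\sfC$, and $\sfD$. Ikeda, Mihalcea, and Naruse \cite{IMN} gave the double versions.
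\item Lascoux \cite{Lascoux} found transitions for the Grothendieck polynomials of type $\sfA$. The double version, also due to Lascoux, is proved in work of Weigandt \cite{Weigandt}.
\end{itemize}
The results of \cite{Marberg} combine these two extensions.

\subsection{K-Stanley symmetric functions}

Let $X\in\{\sfB,\sfC,\sfD\}$. Write $W_n^X$ for the Weyl group of type $X_n$, viewed as a group of signed permutations, and let $W^X_\infty=\bigcup_n W^X_n$. The length function is denoted $\ell$. Each $w\in W^X_\infty$ indexes a double Grothendieck polynomial $\fkG^X_w(\bfx;\bfy;\bfz)$, which depends on a parameter $\beta$, and a $K$-Stanley symmetric function $G^X_w(\bfz)=\fkG^X_w(0;0;\bfz)$. Both are defined in Section~\ref{kn-sect}.

By a \defn{descent} of $w$ we mean an integer $i\geq1$ with $w(i)>w(i+1)$. Let $\LD(w)$ be the largest descent. If there is none, then we set $\LD(w)=0$ and call $w$ \defn{Grassmannian}. In that case $G_w^X$ is one of the functions $\GP_\lambda$ or $\GQ_\lambda$ of Ikeda and Naruse \cite{IN}. The next theorem, from \cite[\S4.6]{Marberg}, settled conjectures in \cite{AHHP,KN}.

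\begin{theorem*}[See Theorem~\ref{pos-thm}]
If $w\in W^X_n$, then $G^X_w$ is a finite sum of terms $\beta^{\ell(u)-\ell(w)}G^X_u$, with repetitions allowed, in which each $u$ is a Grassmannian element of $W^X_{n+\LD(w)}$.
\end{theorem*}

\subsection{Double Grothendieck transitions}

Behind this positivity is the following recurrence from \cite[\S4.5]{Marberg}. The operator $\fkR_a$ is a weighted sum over certain saturated chains in Bruhat order; see \eqref{R-eq}. For $i>0$ we set $y_{-i}=\frac{-y_i}{1+\beta y_i}$.

\begin{theorem*}[See Theorem~\ref{trans-thm}]
Suppose $w\in W^X_\infty$ has $a=\LD(w)>0$. Let $b$ be the largest integer with $w(b)<w(a)$ and let $v=w\cdot(a,b)(-a,-b)$. Then
\[
\fkG^X_w=\beta^{-1}\Bigl((1+\beta y_{w(b)})(1+\beta x_a)\,\fkR_a\fkG^X_v-\fkG^X_v\Bigr).
\]
\end{theorem*}

The proof in \cite{Marberg} is the only earlier one that we know. It starts from the Chevalley formula of Lenart and Postnikov \cite{LP} for $K_T(G/B)$ and transfers it to opposite Schubert classes using \cite{MNS1}. It then lifts the result to power series, using the theorem of \cite{KN} that the $\fkG^X_w$ multiply like these classes. This gives an expansion of $(1+\beta x_k)\fkG^X_v$, generally infinite, which must finally be inverted.

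We work directly from the definition instead. The generating function of the $\fkG^X_w$ is a product of linear factors, each attached to a simple reflection. We write down a finite system of linear equations that the empty product satisfies trivially. Multiplying by one more factor preserves this system, apart from reflecting its parameters (Lemma~\ref{exchange-lem}). After the last factor, the system contains the transition formula. The only outside facts used are standard properties of Coxeter groups and the existence of the Hecke algebra. In particular, we need no geometry, Chevalley formula, or Yang--Baxter relation. We also never need to determine which sign-changing reflections give Bruhat covers.

Several of our ingredients have earlier sources. The Bruhat operators in Section~\ref{bruhat-sect} are those of \cite{BFP,LP}. The expansion of a Hecke algebra product over Bruhat paths goes back to Deodhar \cite{Deodhar} and Dyer \cite{Dyer}, and the idea of reading off saturated chains from its leading term is Dyer's. Commutation relations in Hecke algebras have long been used to prove Chevalley formulas \cite{LP,PR}. The closest such argument to ours is that of Mihalcea, Naruse, and Su \cite{MNS2}, who combine left Demazure--Lusztig operators with alcove walks in the affine Hecke algebra. Following parameters through a product of linear factors is in the spirit of Fomin and Kirillov \cite{FK}. Finally, the statement of Theorem~\ref{main-thm} and the step from there to Theorem~\ref{trans-thm} are taken from \cite{Marberg}, and our last induction uses Billey's order \cite{Billey}, as Marberg's does.

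Section~\ref{prelim-sect} fixes our notation. Section~\ref{bruhat-sect} proves two identities for operators on a finite Weyl group, and Section~\ref{te-sect} derives the theorems above from them.

\section{Preliminaries}\label{prelim-sect}

This section collects the facts about Weyl groups that we need, using the conventions of \cite{Marberg}. From now on the type $X\in\{\sfB,\sfC,\sfD\}$ is fixed and usually omitted from the notation. We let $\chi(P)$ be $1$ if the statement $P$ is true and $0$ otherwise.

\subsection{Notation for classical groups}

The group $W_n$ consists of the permutations $w$ of $\ZZ$ that satisfy $w(-i)=-w(i)$ and fix every $i>n$. In type $\sfD$ we also require that $w(i)<0$ for an even number of $i>0$. The group acts on $\ZZ^n$ by $w\e_i=\e_{w(i)}$, where $\e_1,\dots,\e_n$ is the standard orthonormal basis and $\e_{-i}=-\e_i$.

For integers $j<k$ with $k>0$, define permutations and vectors by
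\[
\begin{aligned}
t_{jk}&=(j,k)(-j,-k), &\qquad \gamma_{jk}&=\e_k-\e_j\quad\text{if }j\notin\{0,-k\},\\
t_{0k}&=(-k,k), & \gamma_{0k}&=\e_k\text{ in type $\sfB$ and }2\e_k\text{ in type $\sfC$}.
\end{aligned}
\]
Call the pair $(j,k)$ \defn{admissible} unless $j=-k$, or $j=0$ in type $\sfD$. The positive roots are the vectors $\gamma_{jk}$ for admissible pairs, and $t_{jk}$ is the reflection in $\gamma_{jk}$. The simple reflections of $W_n$ are $t_i=t_{i,i+1}$ for $0<i<n$, together with $t_0=t_{01}$ in types $\sfB$ and $\sfC$, or $t_{-1}=t_{-1,2}$ in type $\sfD$ when $n\geq2$. Write $\alpha_s$ for the simple root of a simple reflection $s$, and $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

\subsection{Lengths and reflections}

When $u$ and $w$ differ by a reflection, we write $u<w$ if $\ell(u)<\ell(w)$. The following facts are standard; see \cite[Chapters 1 and 5]{Humphreys} for the first three and \cite[Lem.~1]{Billey} for the last.
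\begin{enumerate}
\item[(W1)] If $t$ is the reflection in a positive root $\gamma$, then $wt<w$ if and only if $w\gamma$ is negative. Hence $sw<w$ if and only if $w^{-1}\alpha_s$ is negative. For admissible $(j,k)$, we have $wt_{jk}>w$ if and only if $wt_{jk}(k)<w(k)$.
\item[(W2)] The \defn{root sequence} of a word $\sigma=s_1\cdots s_m$ in the simple reflections consists of the roots $\gamma_i=s_1\cdots s_{i-1}\alpha_{s_i}$. The word is reduced if and only if these are all positive. In that case they are exactly the positive roots that $\sigma^{-1}$ makes negative.
\item[(W3)] If $t$ is a reflection and $\ell(wt)=\ell(w)+1$, then every reduced word for $wt$ yields one for $w$ on deleting some letter. Also, reduced words for elements of $W_n$ only use letters in $W_n$.
\item[(W4)] If $0<i<j$, then $\ell(wt_{ij})=\ell(w)+1$ exactly when $w(i)<w(j)$ and none of the values $w(i+1),\dots,w(j-1)$ lies between $w(i)$ and $w(j)$.
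\end{enumerate}

The next lemma allows us to work in a finite group.

\begin{lemma}\label{finite-lem}
Let $n\geq2$, $v\in W_n$, and $1\leq k\leq n$. If $l>n+1$ and $t\in\{t_{-l,k},t_{kl}\}$, then $\ell(vt)\neq\ell(v)+1$.
\end{lemma}

\begin{proof}
Since $|vt(k)|=l\geq n+2$, every word for $vt$ contains both $t_n$ and $t_{n+1}$. A reduced word for $v$ contains neither, so the claim follows from (W3).
\end{proof}

\section{Bruhat operators}\label{bruhat-sect}

This section proves the two identities on which everything else rests, Lemmas~\ref{hecke-lem} and \ref{exchange-lem}. Fix $n\geq2$ and a field $\KK$, and let $W=W_{n+1}$. For a reflection $t$ and a simple reflection $s$ in $W$, define linear operators on the vector space $\KK W$ by
\[
B_tw=\chi\bigl(\ell(wt)=\ell(w)+1\bigr)\,wt,\qquad
N_sw=\chi(sw<w)\,sw,\qquad
D_sw=\chi(sw<w)\,(w+sw).
\]

\subsection{A commutation relation}

The \defn{Hecke algebra} of $W$ is the associative $\ZZ[q]$-algebra with basis $\{T_w : w\in W\}$ in which
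\[
T_sT_w=T_{sw}+q\,\chi(sw<w)\,T_w\quand T_wT_s=T_{ws}+q\,\chi(ws<w)\,T_w
\]
for all simple reflections $s$. This is the generic algebra of \cite[\S7.1--7.2]{Humphreys} with $a_s=q$ and $b_s=1$.

\begin{lemma}\label{hecke-lem}
Let $\sigma=s_1\cdots s_m$ be a reduced word with root sequence $\gamma_1,\dots,\gamma_m$. Write $\tau_i$ for the reflection in $\gamma_i$ and let $R=(1+B_{\tau_1})\cdots(1+B_{\tau_m})$. Then for all $v\in W$ and simple reflections $s$,
\[
D_sRv=RN_sv+\chi(sv\sigma<v\sigma)\,Rv.
\]
\end{lemma}

\begin{proof}
Put $\sigma_i=s_1\cdots s_i$, so that $\sigma_{i-1}=\tau_i\sigma_i$. By (W1), the conditions $u\sigma_{i-1}s_i<u\sigma_{i-1}$ and $u\tau_i<u$ both say that $u\gamma_i$ is negative. Hence
\[
T_{u\sigma_{i-1}}T_{s_i}=T_{u\sigma_i}+q\,\chi(u\tau_i<u)\,T_{u\tau_i\sigma_i}\quad\text{for all }u\in W.
\]
Iterating this gives $T_uT_\sigma=\sum_{v\in W}P_{v,u}T_{v\sigma}$, where $P_{v,u}$ is the sum of $q^r$ over all $i_1<\dots<i_r$ with
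\[
u>u\tau_{i_1}>u\tau_{i_1}\tau_{i_2}>\dots>u\tau_{i_1}\cdots\tau_{i_r}=v.
\]
Such a chain has $r\leq\ell(u)-\ell(v)$, with equality exactly when each step lowers the length by one. So $P_{v,u}$ has no terms of degree above $\ell(u)-\ell(v)$, and its coefficient $c_{v,u}$ in that degree is the coefficient of $u$ in $Rv$.

Now compare the coefficients of $T_{v\sigma}$ in $(T_sT_u)T_\sigma=T_s(T_uT_\sigma)$ to get
\[
P_{v,su}+q\,\chi(su<u)\,P_{v,u}=P_{sv,u}+q\,\chi(sv\sigma<v\sigma)\,P_{v,u}.
\]
In degree $\ell(u)-\ell(v)+1$ this reads
\[
\chi(su>u)\,c_{v,su}+\chi(su<u)\,c_{v,u}=\chi(sv<v)\,c_{sv,u}+\chi(sv\sigma<v\sigma)\,c_{v,u}.
\]
These are the coefficients of $u$ on the two sides of the desired identity.
\end{proof}

\subsection{Classical specializations}\label{spec-sect}

Fix $k$ with $1\leq k\leq n$. Write $B_{ij}=B_{t_{ij}}$ if $(i,j)$ is admissible and $B_{ij}=0$ otherwise. Define
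\[
\begin{aligned}
L&=(1+B_{k-1,k})(1+B_{k-2,k})\cdots(1+B_{-n-1,k}),\\
U&=(1+B_{k,k+1})(1+B_{k,k+2})\cdots(1+B_{k,n+1}).
\end{aligned}
\]
These are the operators $R$ of Lemma~\ref{hecke-lem} for the respective words
\[
\sigma_+=\begin{cases}
(t_{k-1}\cdots t_2t_1)(t_0t_1t_2\cdots t_n)&\text{in types $\sfB$ and $\sfC$}\\
(t_{k-1}\cdots t_2t_1)(t_{-1}t_2t_3\cdots t_n)&\text{in type $\sfD$}
\end{cases}
\quand
\sigma_-=t_kt_{k+1}\cdots t_n.
\]
Indeed, in one-line notation the successive prefixes of $\sigma_+$ move the entry $k$ to the front, negate it, and move it to the end. The root sequence of $\sigma_+$ is therefore $\gamma_{k-1,k},\gamma_{k-2,k},\dots,\gamma_{-n-1,k}$, with the inadmissible pairs omitted. The prefixes of $\sigma_-$ move $k$ directly to the end, which gives the root sequence $\gamma_{k,k+1},\dots,\gamma_{k,n+1}$.

The first sequence lists all positive roots $\gamma$ with $(\gamma,\e_k)>0$, and the second lists all those with $(\gamma,\e_k)<0$. By (W2), it follows that
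\begin{equation}\label{sign-eq}
\chi(\sigma_+^{-1}\gamma\text{ is negative})-\chi(\sigma_-^{-1}\gamma\text{ is negative})=\sgn(\gamma,\e_k)
\end{equation}
for every positive root $\gamma$. Both sides are odd in $\gamma$, so \eqref{sign-eq} holds for all roots.

Let $B_\circ=B_{0k}$ in type $\sfB$, and let $B_\circ=0$ in types $\sfC$ and $\sfD$. Fix $\xi\in\KK^\times$. For a group homomorphism $\eta:\ZZ^{n+1}\to\KK^\times$, write $\eta_i=\eta(\e_i)$, so that $\eta_{-i}=\eta_i^{-1}$. Define a linear operator $E_\eta$ on $\KK W$ by
\begin{equation}\label{E-eq}
E_\eta v=\xi\,L\bigl(\eta_{v(k)}\,v+B_\circ v\bigr)-Uv\quad\text{for }v\in W.
\end{equation}
The vectors $E_\eta v$ will encode the transition equations. Below, $\eta s$ denotes the composition $\eta\circ s$.

\begin{lemma}\label{exchange-lem}
Let $s\in W$ be a simple reflection and let $p=\eta(\alpha_s)$. For each $v\in W$ there is an exponent $e\in\{0,1\}$ such that
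\[
\bigl(1+(p-1)D_s\bigr)E_{\eta s}v=p^{e}\,E_\eta v+(p-1)\,E_\eta N_sv.
\]
\end{lemma}

\begin{proof}
Let $c=v(k)$, $m=(\e_c,\alpha_s^\vee)$, and $e_\pm=\chi(sv\sigma_\pm<v\sigma_\pm)$. We will take $e=e_-$. The formula $s\e_c=\e_c-m\alpha_s$ and the case $\gamma=v^{-1}\alpha_s$ of \eqref{sign-eq} give
\begin{equation}\label{m-eq}
\eta_{s(c)}=p^{-m}\eta_c\quand e_+-e_-=\sgn(m).
\end{equation}
Write $H=1+(p-1)D_s$. Since $1+(p-1)e_\pm=p^{e_\pm}$, Lemma~\ref{hecke-lem} shows that
\[
\begin{aligned}
HLv&=p^{e_+}Lv+(p-1)LN_sv,\\
HUv&=p^{e_-}Uv+(p-1)UN_sv,\\
HLB_\circ v&=p^{e_-}LB_\circ v+(p-1)LN_sB_\circ v.
\end{aligned}
\]
For the last line, note that if $B_\circ v\neq0$ then we are in type $\sfB$, where $B_\circ v=vt_{0k}$ and $t_{0k}\sigma_+=\sigma_-$. Substituting these three formulas, we find that the two sides of the lemma differ by $\xi L\Delta$, where
\[
\Delta=\bigl(p^{e_+}\eta_{s(c)}-p^{e_-}\eta_c\bigr)v+(p-1)\bigl(N_sB_\circ-B_\circ N_s\bigr)v.
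\]
We claim that $\Delta=0$. We have $|m|\leq1$ unless $X=\sfB$, $s=t_0$, and $c=\pm1$.

Suppose $|m|\leq1$. Then the first term of $\Delta$ vanishes by \eqref{m-eq}, which finishes the proof in types $\sfC$ and $\sfD$. In type $\sfB$, let $t=t_{0k}$. Both $N_sB_\circ v$ and $B_\circ N_sv$ are zero unless $\ell(svt)=\ell(v)$, and in that case
\[
N_sB_\circ v=\chi(vt>v)\,svt\quand B_\circ N_sv=\chi(svt>sv)\,svt.
\]
These are equal by (W1), because $c$ and $s(c)$ have the same sign.

Suppose instead that $X=\sfB$, $s=t_0$, and $c=\pm1$. Then $p=\eta_1$ and $vt_{0k}=sv$. If $c=1$, then $sv>v$ and $(e_+,e_-)=(1,0)$, so $\Delta=(1-p)v+(p-1)v=0$. If $c=-1$, then $sv<v$ and $(e_+,e_-)=(0,1)$, so $\Delta=(p-1)v-(p-1)v=0$.
\end{proof}

\section{Transition equations}\label{te-sect}

We now apply Lemma~\ref{exchange-lem} to each factor in the product that defines the double Grothendieck polynomials. This gives Theorem~\ref{main-thm}, from which we deduce the results stated in the introduction.

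\subsection{Kirillov--Naruse polynomials}\label{kn-sect}

Let $\beta$ and $x_i,y_i,z_i$ for $i\geq1$ be commuting variables. The \defn{IdCoxeter algebra} of $W_{n+1}$ has a basis $\{\pi_w : w\in W_{n+1}\}$ such that, for every simple reflection $s$,
\[
\pi_s\pi_w=\begin{cases}\pi_{sw}&\text{if }sw>w\\ \beta\pi_w&\text{if }sw<w.\end{cases}
\]
We extend its scalars as needed. Set $h_i(x)=1+x\pi_{t_i}$, and define
\[
\begin{aligned}
A_i(x)&=h_n(x)h_{n-1}(x)\cdots h_i(x),\\
\tA_i(x)&=h_i(x)h_{i+1}(x)\cdots h_n(x),
\end{aligned}
\qquad
F(x)=\begin{cases}
A_1(x)\,h_0(x)\,\tA_1(x)&\text{in type }\sfB\\
A_1(x)\,h_0(x)^2\,\tA_1(x)&\text{in type }\sfC\\
A_2(x)\,h_{-1}(x)\,\tA_1(x)&\text{in type }\sfD.
\end{cases}
\]

\begin{definition}[{\cite[\S4.2 and \S5.1]{KN}}]
The \defn{double Grothendieck polynomial} $\fkG_w=\fkG^X_w(\bfx;\bfy;\bfz)$ of $w\in W_{n+1}$ is the coefficient of $\pi_w$ in
\begin{equation}\label{product-eq}
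\mathcal{G}=\Bigl(\tA_n(y_n)\cdots\tA_1(y_1)\Bigr)\Bigl(F(z_1)F(z_2)\cdots\Bigr)\Bigl(A_1(x_1)\cdots A_n(x_n)\Bigr).
\end{equation}
The \defn{$K$-Stanley symmetric function} of $w$ is $G_w=\fkG^X_w(0;0;\bfz)$.
\end{definition}

These power series do not change when $n$ increases. The definitions in \cite{Marberg} are the coefficientwise expansions of \eqref{product-eq} from \cite[Props.~2 and 17]{KN}, in corrected form.

\subsection{Transitions for classical types}

The following operators act on formal linear combinations of the symbols $\fkG_w$ for $w\in W_\infty$. They are linear over the ring generated by $\beta$ and all $y_i$ and $y_{-i}=\frac{-y_i}{1+\beta y_i}$, and we evaluate their output as a power series at the end. Note that $1+\beta y_{-i}=(1+\beta y_i)^{-1}$. Define
\[
\fkt_{jk}\fkG_w=\chi\bigl(\ell(wt_{jk})=\ell(w)+1\bigr)\,\fkG_{wt_{jk}}
\quand
\fkv_k\fkG_w=(1+\beta y_{w(k)})^{-1}\,\fkG_w,
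\]
with $\fkt_{jk}=0$ if $(j,k)$ is not admissible. Let $\fkn_k=\fkt_{0k}\fkv_k$ in type $\sfB$ and $\fkn_k=0$ otherwise. Finally, set
\begin{equation}\label{R-eq}
\begin{aligned}
\fkR_k&=\Bigl((1+\beta\fkt_{k-1,k})(1+\beta\fkt_{k-2,k})(1+\beta\fkt_{k-3,k})\cdots\Bigr)(1+\beta\fkn_k),\\
\fkU_k&=(1+\beta\fkt_{k,k+1})(1+\beta\fkt_{k,k+2})(1+\beta\fkt_{k,k+3})\cdots.
\end{aligned}
\end{equation}
Then $\fkR_k$ is the operator $\fkR^X_k$ of \cite{Marberg}. The factors act from right to left. When we apply either product to $\fkG_v$ with $v\in W_n$ and $n\geq\max\{k,2\}$, Lemma~\ref{finite-lem} lets us omit the factors involving $\fkt_{-l,k}$ or $\fkt_{kl}$ with $l>n+1$. The result is a finite sum indexed by elements of $W_{n+1}$.

\begin{theorem}\label{main-thm}
If $v\in W_\infty$ and $k\geq1$, then
\[
(1+\beta y_{v(k)})(1+\beta x_k)\,\fkR_k\fkG_v=\fkU_k\fkG_v.
\]
\end{theorem}

\begin{proof}
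Fix $n\geq\max\{k,2\}$. We treat all $v\in W_n$ together. It is enough to prove the identity with $z_i=0$ for $i>d$, where $d$ is arbitrary. Then $\mathcal{G}$ is a finite product with coefficients in the field $\KK$ of rational functions in our variables. We use the notation of Section~\ref{spec-sect} with $\xi=1+\beta x_k$.

Pair the IdCoxeter algebra bilinearly with $\KK W$ by $\langle\pi_w,u\rangle=\beta^{\ell(w)}\chi(u=w)$. On basis elements one sees that $\langle\pi_sg,f\rangle=\beta\langle g,D_sf\rangle$, and so
\begin{equation}\label{adjoint-eq}
\langle h_i(x)g,f\rangle=\langle g,(1+\beta xD_{t_i})f\rangle.
\end{equation}
Call a pair $(g,\eta)$ \defn{balanced} if $\langle g,E_\eta v\rangle=0$ for all $v\in W_n$. We have $\langle\mathcal{G},u\rangle=\beta^{\ell(u)}\fkG_u$, so if $\eta_i=1+\beta y_i$ for $1\leq i\leq n$ then
\[
\langle\mathcal{G},E_\eta v\rangle=\beta^{\ell(v)}\Bigl((1+\beta y_{v(k)})(1+\beta x_k)\,\fkR_k\fkG_v-\fkU_k\fkG_v\Bigr).
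\]
Thus we must show that $(\mathcal{G},\eta)$ is balanced for this $\eta$. There are three ways to make balanced pairs.
\begin{enumerate}
\item[(a)] \emph{If $\eta_k=\xi^{-1}$ then $(1,\eta)$ is balanced.} The operators $B_t$ increase length, so the coefficient of the identity element in $E_\eta v$ is zero if $v\neq1$, and is $\xi\eta_k-1$ if $v=1$.
\item[(b)] \emph{If $(g,\eta)$ is balanced and $\eta(\alpha_{t_i})=1+\beta x$, then $(h_i(x)g,\eta t_i)$ is balanced.} This follows from \eqref{adjoint-eq} and Lemma~\ref{exchange-lem}, since $N_sv\in W_n\cup\{0\}$ whenever $v\in W_n$.
\item[(c)] \emph{A balanced pair stays balanced if we change $\eta_{n+1}$.} This holds because $E_\eta v$ does not involve $\eta_{n+1}$ when $v\in W_n$.
\end{enumerate}
Identify $\eta$ with the tuple $(\eta_1,\dots,\eta_{n+1})$, and let $p=1+\beta x$. For $i>0$, rule (b) applies when $\eta_{i+1}/\eta_i=p$, and it swaps these two entries. Left multiplication of $g$ by each of the following elements therefore preserves balance, provided $\eta$ changes as shown:
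\[
\begin{aligned}
A_i(x)&:\quad(\eta_1,\dots,\eta_{i-1},p^{-1},1,\dots,1)\ \longmapsto\ (\eta_1,\dots,\eta_{i-1},1,\dots,1,p^{-1}),\\
\tA_i(x)&:\quad(\eta_1,\dots,\eta_{i-1},1,\dots,1,p)\ \longmapsto\ (\eta_1,\dots,\eta_{i-1},p,1,\dots,1),\\
F(x)&:\quad(1,\dots,1,p)\ \longmapsto\ (1,\dots,1,p^{-1}).
\end{aligned}
\]
The first two lines are immediate. In the third, the factor $\tA_1(x)$ produces $\eta=(p,1,\dots,1)$, and we must check that (b) applies to the middle factor. In type $\sfB$ we have $\eta(\alpha_{t_0})=p$. In type $\sfC$ we have $\eta(\alpha_{t_0})=p^2=1+\beta(2x+\beta x^2)$ and $h_0(x)^2=h_0(2x+\beta x^2)$. In both cases we reach $(p^{-1},1,\dots,1)$ and then apply $A_1(x)$. In type $\sfD$ we have $\eta(\alpha_{t_{-1}})=p$, so we reach $(1,p^{-1},1,\dots,1)$ and then apply $A_2(x)$.

Now start with $g=1$ and $\eta_i=(1+\beta x_i)^{-1}$, which is balanced by (a). Build \eqref{product-eq} from right to left, using (c) to give $\eta_{n+1}$ the required value before each factor $A_i$, $F$, or $\tA_i$. The factors $A_n(x_n),\dots,A_1(x_1)$ change $\eta_n,\dots,\eta_1$ in turn to $1$. The factors $F(z_d),\dots,F(z_1)$ leave these $n$ entries equal to $1$. Finally, the factors $\tA_1(y_1),\dots,\tA_n(y_n)$ change $\eta_1,\dots,\eta_n$ in turn to $1+\beta y_1,\dots,1+\beta y_n$, as required.
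\end{proof}

Suppose $w\in W_\infty$ has $a=\LD(w)>0$. Let $b>a$ be the largest integer with $w(b)<w(a)$, and let $v=wt_{ab}$. Since $w$ increases after position $a$, we have
\begin{equation}\label{v-eq}
v(a+1)<\dots<v(b-1)<v(a)<v(b)<v(b+1)<\cdots.
\end{equation}

\begin{theorem}[{\cite[\S4.5]{Marberg}}]\label{trans-thm}
With $w$, $a$, $b$, and $v$ as above, it holds that
\[
\fkG_w=\beta^{-1}\Bigl((1+\beta y_{w(b)})(1+\beta x_a)\,\fkR_a\fkG_v-\fkG_v\Bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{v-eq} and (W4), we have $\fkt_{al}\fkG_v=0$ for $l>b$ and $\fkt_{ab}\fkG_v=\fkG_w$, while $\fkt_{al}$ kills both $\fkG_v$ and $\fkG_w$ for $a<l<b$. Hence $\fkU_a\fkG_v=\fkG_v+\beta\fkG_w$. Now take $k=a$ in Theorem~\ref{main-thm}.
\end{proof}

\begin{example}\label{small-ex}
Write $\overline{i}$ for $-i$ in one-line notation. If $w=21$ then $a=1$, $b=2$, and $v$ is the identity, so $1+\beta\fkG_{21}=(1+\beta y_1)(1+\beta x_1)\fkR_1\fkG_{12}$. Here
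\[
\fkR_1\fkG_{12}=\begin{cases}
1+\beta\fkG_{\overline{1}2}+\frac{\beta}{1+\beta y_1}\bigl(\fkG_{\overline{1}2}+\beta\fkG_{\overline{2}1}\bigr)&\text{in type }\sfB\\
1+\beta\fkG_{\overline{1}2}&\text{in type }\sfC\\
1+\beta\fkG_{\overline{2}\,\overline{1}}&\text{in type }\sfD.
\end{cases}
\]
\end{example}

\begin{remark}
A Chevalley formula now follows as a consequence. Theorem~\ref{main-thm} says that $(1+\beta x_k)\fkR_kf=\fkU_k\fkv_kf$ for every finite combination $f$ of the $\fkG_w$. The operator $1-\fkR_k$ increases length, and $\fkG_w$ has no terms of degree below $\ell(w)$ in $\bfx,\bfy,\bfz$. Taking $f=\sum_{i=0}^M(1-\fkR_k)^i\fkG_w$ and letting $M\to\infty$ gives
$(1+\beta x_k)\fkG_w=\sum_{i\geq0}\fkU_k\fkv_k(1-\fkR_k)^i\fkG_w$.
\end{remark}

\subsection{Applications to K-Stanley positivity}

Keep the notation of Theorem~\ref{trans-thm} and assume $w\in W_n$. Then $a<b\leq n$ and $v\in W_n$. Let $J$ be the word $(-n-1,-n,\dots,a-1)$, with an extra letter $0$ placed at the front in type $\sfB$. Setting $\bfx=\bfy=0$ in Theorem~\ref{trans-thm} gives the finite, positive recurrence
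\begin{equation}\label{rec-eq}
G_w=\sum\beta^{\ell(v_r)-\ell(w)}\,G_{v_r}.
\end{equation}
The sum is over all ways of selecting a nonempty subword $(j_1,\dots,j_r)$ of $J$ such that each pair $(j_i,a)$ is admissible and each element $v_i=vt_{j_1a}\cdots t_{j_ia}$ has length $\ell(v)+i$. The exponent of $\beta$ is $r-1\geq0$. It remains to show that this recurrence terminates.

\begin{lemma}\label{end-lem}
Each index $u=v_r$ in \eqref{rec-eq} satisfies $u\in W_{n+1}$, $u(a)<w(a)$, and $\LD(u)\leq a$. If $u\notin W_n$, then $\LD(u)<a$.
\end{lemma}

\begin{proof}
All of the reflections used are in $W_{n+1}$, and $w(a)>v(a)>v_1(a)>\dots>v_r(a)$ by (W1).

By \eqref{v-eq}, the element $v_0=v$ has no descent $l>a$. Suppose that such an $l$ is a descent of $v_i$ but not of $v_{i-1}$, and apply (W3) to a reduced word for $v_i$ ending in $t_l$. The deleted letter must be the last one, so $t_{j_ia}=t_l$. This is impossible, as $t_l$ fixes $a$. Hence $\LD(u)\leq a$.

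If $u\notin W_n$, then the first $v_i$ outside $W_n$ has $j_i=-n-1$, so $u(a)\leq v_i(a)=-n-1$. Since $u\in W_{n+1}$, this forces $u(a)=-n-1<u(a+1)$, and $a$ is not a descent of $u$.
\end{proof}

\begin{theorem}[{\cite[\S4.6]{Marberg}}]\label{pos-thm}
If $w\in W_n$ and $a=\LD(w)$, then $G_w$ is a finite $\NN$-linear combination of the functions $\beta^{\ell(u)-\ell(w)}G_u$, where $u\in W_{n+a}$ is Grassmannian and $\ell(u)\geq\ell(w)$.
\end{theorem}

\begin{proof}
We use induction on $a$, for all $n$ at once, and for fixed $a$ and $n$ we use induction on $w(a)\geq-n$. The case $a=0$ is trivial. If $a>0$, then by Lemma~\ref{end-lem} each index $u$ in \eqref{rec-eq} satisfies one of the following:
\begin{itemize}
\item $\LD(u)<a$ and $u\in W_{n+1}$, in which case $(n+1)+\LD(u)\leq n+a$; or
\item $\LD(u)=a$, $u\in W_n$, and $u(a)<w(a)$.
\end{itemize}
In either case, induction expands $G_u$ in the required form using Grassmannian elements of $W_{n+a}$. Substituting these expansions into \eqref{rec-eq} completes the proof.
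\end{proof}

To restate this in terms of the $K$-theoretic Schur $P$- and $Q$-functions of \cite{IN}, we use the same identification as \cite{Marberg}. Let $u$ be Grassmannian, with $u(1)<\dots<u(r)<0<u(r+1)$. Then \cite[Lem.~7]{KN} states that
\[
G^\sfB_u=\GP_{(-u(1),\dots,-u(r))},\qquad
G^\sfC_u=\GQ_{(-u(1),\dots,-u(r))},\qquad
G^\sfD_u=\GP_{(-u(1)-1,\dots,-u(r)-1)},
\]
where $r$ is even in the last formula. Every strict partition occurs in each type, so we obtain:

\begin{corollary}
Each $G^X_w$ is a finite $\NN[\beta]$-linear combination of the functions $\GP_\lambda$ if $X\in\{\sfB,\sfD\}$, and of the functions $\GQ_\lambda$ if $X=\sfC$. The $\ZZ[\beta]$-span of $\{G^X_w : w\in W^X_\infty\}$ equals the span of the $\GP_\lambda$ in the first case and of the $\GQ_\lambda$ in the second.
\end{corollary}

\begin{example}
Setting $\bfx=\bfy=0$ in Example~\ref{small-ex} gives $G^\sfB_{21}=2\GP_{(1)}+\beta\GP_{(2)}$, $G^\sfC_{21}=\GQ_{(1)}$, and $G^\sfD_{21}=\GP_{(1)}$.
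\end{example}

\begin{thebibliography}{99}

\bibitem{AHHP} Joshua Arroyo, Zachary Hamaker, Graham Hawkes, and Jianping Pan,
Type C $K$-Stanley symmetric functions and Kra\'skiewicz--Hecke insertion, preprint (2025), {\tt arXiv:2503.16641}.

\bibitem{Billey} Sara Billey, Transition equations for isotropic flag manifolds, \emph{Discrete Math.} \textbf{193} (1998), 69--84.

\bibitem{BFP} Francesco Brenti, Sergey Fomin, and Alexander Postnikov,
Mixed Bruhat operators and Yang--Baxter equations for Weyl groups, \emph{IMRN} (1999), 419--441.

\bibitem{Deodhar} Vinay V. Deodhar,
On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells, \emph{Invent. Math.} \textbf{79} (1985), 499--511.

\bibitem{Dyer} Matthew J. Dyer,
Hecke algebras and shellings of Bruhat intervals, \emph{Compositio Math.} \textbf{89} (1993), 91--115.

\bibitem{FK} Sergey Fomin and Anatol N. Kirillov,
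Combinatorial $B_n$-analogues of Schubert polynomials, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 3591--3620.

\bibitem{Humphreys} James E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{IMN} Takeshi Ikeda, Leonardo C. Mihalcea, and Hiroshi Naruse,
Double Schubert polynomials for the classical groups, \emph{Adv. Math.} \textbf{226} (2011), 840--886.

\bibitem{IN} Takeshi Ikeda and Hiroshi Naruse,
$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} \textbf{243} (2013), 22--66.

\bibitem{KN} Anatol N. Kirillov and Hiroshi Naruse,
Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras, \emph{Tokyo J. Math.} \textbf{39} (2017), 695--728.

\bibitem{Lascoux} Alain Lascoux,
Transition on Grothendieck polynomials, in \emph{Physics and Combinatorics, 2000 (Nagoya)}, World Scientific, 2001, 164--179.

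\bibitem{LS} Alain Lascoux and Marcel-Paul Sch\"utzenberger,
Schubert polynomials and the Littlewood--Richardson rule, \emph{Lett. Math. Phys.} \textbf{10} (1985), 111--124.

\bibitem{LP} Cristian Lenart and Alexander Postnikov,
Affine Weyl groups in $K$-theory and representation theory, \emph{IMRN} (2007), rnm038.

\bibitem{Marberg} Eric Marberg,
Classical double Grothendieck transitions, preprint (2025), {\tt arXiv:2512.19045}.

\bibitem{MNS1} Leonardo C. Mihalcea, Hiroshi Naruse, and Changjian Su,
Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory, \emph{IMRN} (2022), 12096--12147.

\bibitem{MNS2} Leonardo C. Mihalcea, Hiroshi Naruse, and Changjian Su,
Chevalley formulae for the motivic Chern classes of Schubert cells and for the stable envelopes, preprint (2023), {\tt arXiv:2312.17200}.

\bibitem{PR} Harsh Pittie and Arun Ram,
A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle, \emph{Electron. Res. Announc. Amer. Math. Soc.} \textbf{5} (1999), 102--107.

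\bibitem{Weigandt} Anna Weigandt,
Bumpless pipe dreams and alternating sign matrices, \emph{J. Combin. Theory Ser. A} \textbf{182} (2021), 105470.

\end{thebibliography}
\end{document}
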